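\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,geometry,hyperref}

\swapnumbers
\newtheoremstyle{it}{\topsep}{\topsep}{\itshape}{}{\scshape}{.~---}{.5em}{}
\newtheoremstyle{up}{\topsep}{\topsep}{\normalfont}{}{\scshape}{.~---}{.5em}{}
\theoremstyle{it}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{up}
\newtheorem{defin}[thm]{Definition}
\newtheorem{nbs}[thm]{Notations}
\newtheorem{rks}[thm]{Remarks}
\numberwithin{equation}{section}

\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Lin}{\mathcal{L}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\GC}{\mathbb{C}}
\newcommand{\tens}{\otimes}
\newcommand{\id}{\mathrm{id}}
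\newcommand{\op}{\mathrm{o}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}

\title{A short proof of equivariant biduality for\\
measured quantum groupoids on a finite basis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Let $\G$ be a regular measured quantum groupoid on a finite basis. A theorem of
Crespo states that every $\G$-C*-algebra $A$ is canonically and equivariantly Morita
equivalent to $(A\rtimes\G)\rtimes\wh\G$. We derive this theorem directly from the basic
properties of the regular representations of $\G$. No duality theorem is assumed, and the
continuity of the action on the bimodule is inherited from the bidual action. Independently,
we show by a single computation that weakly continuous actions of $\G$ on C*-algebras are
strongly continuous and that all actions of $\G$ on Hilbert C*-modules are continuous.
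\end{abstract}

\tableofcontents

\section*{Introduction}\addcontentsline{toc}{section}{Introduction}

The Takesaki-Takai duality recovers a C*-algebra with an action, up to compact operators, from
its double crossed product. Baaj and Skandalis \cite{BS2} have established it for regular
quantum groups. In terms of their equivariant Hilbert modules \cite{BS1}, it is an equivariant
Morita equivalence.

\medskip

Measured quantum groupoids are due to Lesieur and Enock \cite{Le,E08}. Those whose basis is
finite-dimensional occur in the work of De Commer on monoidal equivalence \cite{DC}, where they
are described by partial isometries on ordinary tensor products. Biduality theorems for quantum
groupoids have been obtained by Enock \cite{E08} for von Neumann algebras, by Timmermann
\cite{Tim} for coactions of Hopf C*-bimodules, and by Baaj and Crespo \cite{BC} for actions on
C*-algebras of a measured quantum groupoid $\G$ on a finite basis.

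\medskip

In \cite{Cr}, Crespo defines actions of $\G$ on Hilbert modules and proves, for regular $\G$,
that:
\begin{itemize}
\item weak continuity implies strong continuity for actions on C*-algebras (5.3.6 \cite{Cr}),
and actions on Hilbert modules are automatically continuous (\S 6.1 \cite{Cr});
\item for every $\G$-C*-algebra $A$, an explicit Hilbert $A$-module $\mathcal{E}_{A,R}$ is a
$\G$-equivariant imprimitivity bimodule between $(A\rtimes\G)\rtimes\wh\G$ and $A$
(7.22 \cite{Cr}).
\end{itemize}
The second statement is the main theorem of \cite{Cr} and is applied to Kasparov theory in
\cite{Cr2}. Its proof takes the duality theorem of \cite{BC}, which rests on an irreducibility
theorem, as given. To show that the action on $\mathcal{E}_{A,R}$ is well defined and
continuous, it then uses a chain of density relations (\S 4 \cite{Cr}), the equivalence of three
descriptions of an action on a module, and both parts of the first statement.

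\medskip

In this article, we prove the main theorem without any of these results. Two observations make
this possible.
\begin{itemize}
\item The bidual action is strongly continuous by construction, and an imprimitivity bimodule
inherits continuity from the algebras acting on it (\ref{inherit}). So we first identify the
double crossed product with $\K(\mathcal{E}_{A,R})$ and treat continuity last. The identification
and its equivariance each come from one formula for $\delta_A^2$, and no action on an
intermediate C*-algebra has to be constructed.
\item Regularity is then needed only once, to compute $[S\lambda(\wh S)]$ (\ref{heis}). For this
it is enough to know in which algebra the first leg of a certain product of three partial
isometries lies. The product itself does not have to be determined.
\end{itemize}
The first statement of \cite{Cr} is no longer needed, but we also give a direct proof of it,
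which treats algebras and modules together (\ref{auto}).

\medskip

The theorems and the bimodule are those of \cite{Cr}, and the statements \ref{heis} and
\ref{dual} are those of \cite{BC}. Triple products of regular representations and the
conjugation used in \ref{dual} go back to \S\S 6, 7 \cite{BS2}, and were brought to groupoids in
\cite{E08,Tim,BC}. Arguments like that of \ref{inherit} are familiar for coactions on
imprimitivity bimodules (cf.\ \cite{BS1,ER}). The first step of \ref{auto} is modelled on 5.7 and
5.8 \cite{BSV}; for modules over quantum groups, see also 12.5 \cite{Va}. What we use without
proof is the general structure of $\G$ listed in Chapter 2 and the construction of crossed
products and dual actions, which is needed to state the theorem. Neither involves regularity.

\medskip

\noindent The plan is the following.\newline
$\bullet$ {\it Chapters 1 and 2.} We fix the notations and list the properties of $\G$ that we
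need.\newline
$\bullet$ {\it Chapter 3.} We compute $[S\lambda(\wh S)]$ for a regular groupoid.\newline
$\bullet$ {\it Chapter 4.} We recall the notions of action and prove the continuity results.
Section \ref{secauto} is not used in the sequel.\newline
$\bullet$ {\it Chapter 5.} We prove the main theorem (\ref{main}).

\section{Preliminary notations}

$\bullet$ The closed linear span of a set $X$ is written $[X]$. Tensor products of C*-algebras
are minimal and $\M(A)$ is the multiplier algebra of $A$. A *-homomorphism $f:A\to\M(B)$ such
that $[f(A)B]=eB$ for a projection $e\in\M(B)$ is tacitly extended to $\M(A)$ by strict
continuity. Then $f(1)=e$, and the extension is faithful if $f$ is.

\noindent $\bullet$ A Hilbert $A$-module $\E$ is identified with $\K(A,\E)\subset\Lin(A,\E)$.
Thus $\langle\xi,\eta\rangle=\xi^*\eta$ and $\K(\E)=[\E\E^*]$. For a projection $q\in\Lin(\E)$ we
identify $\Lin(q\E)=q\Lin(\E)q$ and $\K(q\E)=q\K(\E)q$.

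\noindent $\bullet$ Let $\sH$ be a Hilbert space, $\K:=\K(\sH)$, and $\Sigma$ the flip of
$\sH\tens\sH$. We extend the leg numbering to vectors: $\zeta_i$ is the operator which inserts
$\zeta\in\sH$ in position $i$ of a tensor product, $\sH_i$ is the set of these operators and
$\sH_i^*$ is the set of their adjoints. The operators $(\id\tens\omega)(X)$, for
$\omega\in\B(\sH)_*$, are called the slices of $X$. Their closed span is $[\sH_2^*X\sH_2]$. For
$X\in\B(\sH\tens\sH)$ we put
\[
\CC(X):=[(\id\tens\omega)(\Sigma X)\,;\,\omega\in\B(\sH)_*]=[\sH_1^*X\sH_2].
\]

\noindent $\bullet$ Let $N=\bigoplus_l{\rm M}_{n_l}(\GC)$ be a finite-dimensional C*-algebra, with
matrix units $e^{(l)}_{ij}$, trace $\epsilon=\bigoplus_l n_l{\rm Tr}_l$ and opposite algebra
$N^\op$. Unital *-homomorphisms $\gamma$ of $N^\op$ and $\pi$ of $N$ give a projection
\[
q_{\gamma\pi}:=\sum_l n_l^{-1}\sum_{i,j}\gamma(e_{ij}^{(l)\op})\tens\pi(e_{ji}^{(l)}).
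\]
Its flip is written $q_{\pi\gamma}$. On matrix units one checks that
$q_{\gamma\pi}(\gamma(n^\op)\tens1)=q_{\gamma\pi}(1\tens\pi(n))$ for $n\in N$.

\section{Measured quantum groupoids on a finite basis}

From now on, $\G=(N,M,\alpha,\beta,\Delta,T,T',\epsilon)$ is a measured quantum groupoid on the
basis $N$, with the conventions of \cite{BC,Cr}. The von Neumann algebras $M$ and $\wh M$ act on
the G.N.S.\ space $\sH$ of the left invariant weight, with modular conjugations $J$ and $\wh J$.
Let $U:=\wh JJ$. We use the following facts (cf.\ 3.6--3.12 \cite{E08} and \S 11 \cite{DC}; they
are collected in \S 3 \cite{Cr}).

\begin{itemize}
\item ${\rm Ad}_U$ exchanges $M$ with $M'$ and $\wh M$ with $\wh M'$, and $U^2$ is central in $M$
and in $\wh M$. The maps $\alpha$ and $\beta$ are faithful unital representations of $N$ and
$N^\op$, with
\[
\alpha(N)=M\cap\wh M,\qquad\beta(N^\op)=M\cap\wh M',\qquad\alpha(n)=\wh J\beta(n^\op)^*\wh J.
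\]
We put $\wh\alpha:={\rm Ad}_U\circ\alpha$ and $\wh\beta:={\rm Ad}_U\circ\beta$. Their ranges are
$M'\cap\wh M'$ and $M'\cap\wh M$.

\item The regular representations $V\in\wh M'\tens M$, $W\in M\tens\wh M$ and
$\wt V\in M'\tens\wh M'$ are partial isometries such that
\begin{gather*}
W=\Sigma(U\tens1)V(U^*\tens1)\Sigma,\quad\wt V={\rm Ad}_{U\tens U}(W),\quad
V^*=(J\tens\wh J)V(J\tens\wh J),\\
V^*V=\wt V\wt V^*=q_{\wh\alpha\beta},\quad VV^*=W^*W=q_{\beta\alpha},\quad
WW^*=q_{\alpha\wh\beta},\quad\wt V^*\wt V=q_{\wh\beta\wh\alpha}.
\end{gather*}

\item The coproducts of $\G$ and of its dual $\wh\G$ are given, for $y\in M$ and $x\in\wh M'$, by
\[
\Delta(y)=V(y\tens1)V^*=W^*(1\tens y)W,\qquad\wh\Delta(x)=V^*(1\tens x)V=\wt V(x\tens1)\wt V^*.
\]
We have $(\id\tens\Delta)(V)=V_{12}V_{13}$, $\Delta(\alpha(n))=\Delta(1)(\alpha(n)\tens1)$ and
$\Delta(\beta(n^\op))=(1\tens\beta(n^\op))\Delta(1)$.

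\item $S:=[\sH_1^*V\sH_1]=[\sH_2^*W\sH_2]\subset M$ and $\wh S:=[\sH_2^*V\sH_2]\subset\wh M'$ are
non-degenerate C*-subalgebras of $\B(\sH)$. We have $V\in\M(\wh S\tens S)$, and $\M(S)$ contains
$\alpha(N)$ and $\beta(N^\op)$. The coproducts restrict to strictly continuous maps
$\delta:\M(S)\to\M(S\tens S)$ and $\wh\delta:\M(\wh S)\to\M(\wh S\tens\wh S)$. We write
$R(y):=UyU^*\in M'$ for $y\in\M(S)$ and $\lambda(x):=UxU^*\in\wh M$ for $x\in\M(\wh S)$.
\end{itemize}

Let $y\in M$ and $x\in\wh M'$. The projections $V^*V$, $WW^*$, $\wt V^*\wt V$ and $VV^*$ commute
with $y\tens1$, $1\tens y$, $x\tens1$ and $1\tens x$ respectively. Hence
\begin{equation}\label{inter}
\begin{aligned}
V(y\tens1)&=\Delta(y)V,&\qquad W\Delta(y)&=(1\tens y)W,\\
\wt V(x\tens1)&=\wh\Delta(x)\wt V,&V\wh\Delta(x)&=(1\tens x)V.
\end{aligned}
\end{equation}

\section{Regularity}

For a unital representation $\pi$ of $N$ or $N^\op$ on $\sH$, let $\K_\pi$ be the C*-algebra of
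compact operators commuting with the range of $\pi$.

\begin{defin}(cf.\ \cite{E05,BC})
The groupoid $\G$ is regular if $\CC(V)=\K_\beta$.
\end{defin}

\begin{rks}\label{regforms}
1.\ In \cite{BC,Cr}, $\K_\pi$ is defined as $[R_\xi R_\eta^*\,;\,\xi,\eta\in\sH]$, where
$R_\xi:n\mapsto\pi(n)\xi$. This is the same algebra: if $\sH=\bigoplus_l\GC^{n_l}\tens F_l$ is
the isotypic decomposition of $\pi$, both are $\bigoplus_l1\tens\K(F_l)$.

\noindent 2.\ Since $W=\Sigma(\wh J\tens\wh J)V^*(\wh J\tens\wh J)\Sigma$, we have
$\CC(W)=\wh J\,\CC(V)^*\wh J$. Also $\CC(\wt V)=U\CC(W)U^*$. So regularity can be written
$\CC(W)=\K_\alpha$ or $\CC(\wt V)=\K_{\wh\alpha}$.
\end{rks}

\begin{lem}\label{proj}
Let $\gamma:N^\op\to\M(A)$ and $\pi:N\to\B(\sH)$ be unital *-homomorphisms with $\pi$ faithful,
and let $q:=q_{\gamma\pi}$. Then:
\begin{enumerate}
\item $1$ is a slice of $q$;
\item $q(1\tens\K)q=q(1\tens\K_\pi)$.
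\end{enumerate}
The same holds with $N$ and $N^\op$ exchanged.
\end{lem}

\begin{proof}
1.\ Take $\omega\in\B(\sH)_*$ such that $\omega\circ\pi=\epsilon$.

2.\ Let $k\in\K$. For a unitary $u\in N$ we have $q(1\tens\pi(u))=q(\gamma(u^\op)\tens1)$, so
$q(1\tens\pi(u)k\pi(u)^*)q=q(1\tens k)q$. Averaging over the compact unitary group of $N$
replaces $k$ by an element of $\K_\pi$. Finally, $1\tens\K_\pi$ commutes with $q$.
\end{proof}

\begin{prop}\label{heis}
If $\G$ is regular, then $[S\lambda(\wh S)]=\K_{\wh\alpha}=[\lambda(\wh S)S]$.
\end{prop}

\begin{proof}
Let $Y:={\rm Ad}_{U\tens U}(V)\in\wh M\tens M'$ and $Z:=V\wt VY$. We have $YY^*=\wt V^*\wt V$ and
$\wt V\wt V^*=V^*V$, so $Z^*Z=Y^*Y=q_{\alpha\wh\beta}$. We compute $[S\,\CC(Z)\lambda(\wh S)]$ in
two ways.

By (\ref{inter}) and the relation $\wt VY={\rm Ad}_{U\tens U}(WV)$, we have
\[
V\wt V(x\tens1)=(1\tens x)V\wt V\quad(x\in\wh M'),\qquad
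\wt VY(y\tens1)=(1\tens y)\wt VY\quad(y\in M').
\]
Here $x\tens1$ commutes with $Y$ and $1\tens y$ commutes with $V$. Hence $\Sigma Z$ commutes with
$\wh M'\tens1$ and with $M'\tens1$. It therefore lies in $\alpha(N)\tens\B(\sH)$, and is a finite
sum of elementary tensors. It follows that $\CC(Z)\subset\alpha(N)$, and that the slices of
$Z^*Z=(\Sigma Z)^*(\Sigma Z)$ lie in $[\alpha(N)\CC(Z)]$. One of these slices is $1$
(\ref{proj} 1). Since $\alpha(N)\subset\M(S)$, we obtain $[S\,\CC(Z)]=S$.

On the other hand, $V\in\Lin(\sH\tens S)$ and $Y\in\Lin(\lambda(\wh S)\tens\sH)$ are partial
isometries. Thus $(\sH\tens S)^*V=(\sH\tens S)^*V^*V$ and
$Y(\lambda(\wh S)\tens\sH)=YY^*(\lambda(\wh S)\tens\sH)$. As $V^*V\wt VYY^*=\wt V$, we get
\begin{align*}
[S\lambda(\wh S)]=[S\,\CC(Z)\lambda(\wh S)]&=[(\sH\tens S)^*\,V\wt VY\,(\lambda(\wh S)\tens\sH)]\\
&=[(\sH\tens S)^*\,\wt V\,(\lambda(\wh S)\tens\sH)]=[S\,\CC(\wt V)\lambda(\wh S)].
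\end{align*}
Now $\CC(\wt V)=\K_{\wh\alpha}$, and the C*-algebras $S$ and $\lambda(\wh S)$ are non-degenerate
and commute with $\wh\alpha(N)$. So the last space is $\K_{\wh\alpha}$. The second equality of
the statement is the adjoint of the first.
\end{proof}

\section{Actions on C*-algebras and Hilbert C*-modules}

\subsection{Equivariant modules and bimodules}

\begin{defin}(cf.\ \cite{BC,Cr})
An action of $\G$ on a C*-algebra $A$ consists of a unital *-homomorphism
$\beta_A:N^\op\to\M(A)$ and a faithful *-homomorphism $\delta_A:A\to\M(A\tens S)$ such that, with
$p:=q_{\beta_A\alpha}$,
\begin{gather*}
[\delta_A(A)(A\tens S)]=p(A\tens S),\qquad\delta_A(\beta_A(n^\op))=(1\tens\beta(n^\op))p,\\
\delta_A^2:=(\delta_A\tens\id)\delta_A=(\id\tens\delta)\delta_A.
\end{gather*}
It is weakly continuous if $A=[\sH_2^*\delta_A(A)\sH_2]$. It is strongly continuous, and $A$ is
called a $\G$-C*-algebra, if $[\delta_A(A)(1\tens S)]=p(A\tens S)$.
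\end{defin}

\begin{defin}\label{defmod}(cf.\ \S 6.1 \cite{Cr})
Let $A$ be a $\G$-C*-algebra and $\E$ a Hilbert $A$-module. An action of $\G$ on $\E$ consists of
a unital *-homomorphism $\beta_\E:N^\op\to\Lin(\E)$ and a linear map
$\delta_\E:\E\to\Lin(A\tens S,\E\tens S)$ such that, with $Q:=q_{\beta_\E\alpha}$ and for all
$\xi,\eta\in\E$, $a\in A$, $n\in N$:
\begin{enumerate}[label=(\alph*)]
\item $\delta_\E(\xi a)=\delta_\E(\xi)\delta_A(a)$ and
$\delta_\E(\xi)^*\delta_\E(\eta)=\delta_A(\xi^*\eta)$;
\item $[\delta_\E(\E)(A\tens S)]=Q(\E\tens S)$;
\item $\delta_\E(\beta_\E(n^\op)\xi)=(1\tens\beta(n^\op))\delta_\E(\xi)$;
\item $(\delta_\E\tens\id)\delta_\E=(\id\tens\delta)\delta_\E$;
\item $\delta_\E(\E)(1\tens S)$ and $(1\tens S)\delta_\E(\E)$ are contained in $\E\tens S$.
\end{enumerate}
The action is continuous if $[(1\tens S)\delta_\E(\E)]=(\E\tens S)p$.
\end{defin}

Condition (e) says that $\delta_\E$ has values in the relative multiplier module
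$\wt\M(\E\tens S)$. In (d), the maps are extended from $\E\tens S$ to
$F\in\Lin(A\tens S,\E\tens S)$ as follows. The operator $(\delta_\E\tens\id)(F)$ vanishes on the
kernel of $(\delta_A\tens\id)(1)$ and satisfies
$(\delta_\E\tens\id)(F)(\delta_A\tens\id)(z)=(\delta_\E\tens\id)(Fz)$ for $z\in A\tens S$. The
operator $(\id\tens\delta)(F)$ is characterized in the same way.

By (a) we have $\delta_\E(\xi)p=\delta_\E(\xi)$. So (a), (b) and the strong continuity of
$\delta_A$ give
\begin{equation}\label{right}
[\delta_\E(\E)(1\tens S)]=[\delta_\E(\E)\delta_A(A)(1\tens S)]=Q(\E\tens S).
\end{equation}

\begin{defin}(cf.\ \S 7 \cite{Cr})
Let $C$ and $A$ be $\G$-C*-algebras. An imprimitivity $C$-$A$-bimodule is a full Hilbert
$A$-module $\E$ with a *-isomorphism $\phi:C\to\K(\E)$. It is $\G$-equivariant if it carries a
continuous action of $\G$ such that
\begin{equation}\label{equiv}
\beta_\E=\phi\circ\beta_C,\qquad
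\delta_\E(\phi(c)\xi)=(\phi\tens\id)(\delta_C(c))\,\delta_\E(\xi)\quad(c\in C,\ \xi\in\E).
\end{equation}
\end{defin}

The next lemma does not require regularity.

\begin{lem}\label{inherit}
Let $C$ and $A$ be $\G$-C*-algebras and $\E$ an imprimitivity $C$-$A$-bimodule. If
$(\beta_\E,\delta_\E)$ satisfies {\rm(a)}, {\rm(b)} and {\rm(\ref{equiv})}, then it satisfies
{\rm(e)} and $[(1\tens S)\delta_\E(\E)]=(\E\tens S)p$.
\end{lem}

\begin{proof}
The map $\phi\tens\id$ sends $[(1\tens S)\delta_C(C)]=(C\tens S)q_{\beta_C\alpha}$ onto
\[
\K(\E\tens S)Q=[(\E\tens S)(Q(\E\tens S))^*]=[(\E\tens S)\delta_\E(\E)^*],
\]
where we have used (b). Since $\E=[\phi(C)\E]$ and $\E$ is full, (\ref{equiv}) and (a) give
\[
[(1\tens S)\delta_\E(\E)]=[(\E\tens S)\delta_\E(\E)^*\delta_\E(\E)]=[(\E\tens S)\delta_A(A)]
=(\E\tens S)p.
\]
Together with (\ref{right}), this implies (e).
\end{proof}

\subsection{Actions of regular measured quantum groupoids}\label{secauto}

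\begin{thm}\label{auto}
Assume that $\G$ is regular.
\begin{enumerate}
\item Every weakly continuous action of $\G$ on a C*-algebra $A$ is strongly continuous.
\item Every action of $\G$ on a Hilbert module $\E$ over a $\G$-C*-algebra $A$ is continuous.
\end{enumerate}
\end{thm}

\begin{proof}
In case 1, put $\E:=A$, $\delta_\E:=\delta_A$ and $Q:=p$. In both cases we must show that
$[(1\tens S)\delta_\E(\E)]=(\E\tens S)p$. In both cases $\E=[\sH_2^*\delta_\E(\E)\sH_2]$, by
hypothesis or by (\ref{right}) and \ref{proj} 1. We let $S$ act on $\sH$. The iterated map
$\delta_\E^2:=(\delta_\E\tens\id)\delta_\E$ satisfies
\[
\delta_\E^2(\xi)=W_{23}^*\delta_\E(\xi)_{13}W_{23},\qquad
W_{23}\delta_\E^2(\xi)=\delta_\E(\xi)_{13}W_{23}.
\]
For $\eta,\zeta\in\sH$ we have
$\delta_\E(\eta_2^*\delta_\E(\xi)\zeta_2)=\eta_3^*\delta_\E^2(\xi)\zeta_3$. If
$\delta_\E(\xi)\zeta_2\in\E\tens\sH$, we also have
$(\delta_\E\tens\id_{\sH})(\delta_\E(\xi)\zeta_2)=\delta_\E^2(\xi)\zeta_3$. Indeed, writing
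$\zeta=s\zeta'$ with $s\in S$ and multiplying on the right by $\delta_A(a)$, $a\in A$, replaces
$\delta_\E(\xi)$ by $\delta_\E(\xi)(a\tens s)\in\E\tens S$, and on $\E\tens S$ both rules are
checked on elementary tensors.

Since $W^*(\sH\tens\sH)=W^*W(\sH\tens\sH)$, we obtain
\begin{align*}
[\sH_2^*\delta_\E(\E)]&=[\sH_2^*\sH_3^*\,\delta_\E^2(\E)\sH_3]
=[\sH_2^*\sH_3^*\,W_{23}\delta_\E^2(\E)\sH_3]\\
&=[\sH_2^*\sH_3^*\,\delta_\E(\E)_{13}W_{23}\sH_3]=[\sH_2^*\delta_\E(\E)(1\tens\CC(W))].
\end{align*}
By \ref{regforms} and \ref{proj} 2, we have $p(1\tens\CC(W))=p(1\tens\K)p=[p\sH_2\sH_2^*p]$. Hence
\begin{equation}\label{bra}
[\sH_2^*\delta_\E(\E)]=[\sH_2^*\delta_\E(\E)\sH_2\sH_2^*p]=[\E\sH_2^*p].
\end{equation}

We also have $[\delta_\E(\E)\sH_2]=Q(\E\tens\sH)$. In case 1 this is the adjoint of (\ref{bra}),
and in case 2 it follows from (\ref{right}). Applying $\delta_\E\tens\id_{\sH}$ and using (c), we
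get
\[
[\delta_\E^2(\E)\sH_3]=[q_{\beta\alpha,23}\,\sH_3\,\delta_\E(\E)].
\]
Multiply on the left by $\sH_3^*W_{23}$. The right-hand side becomes
$[(1\tens S)\delta_\E(\E)]$. By (\ref{inter}) we have $(1\tens\alpha(n))W=W(\alpha(n)\tens1)$,
so $p_{13}W_{23}=W_{23}p_{12}$. With (\ref{bra}), the left-hand side therefore becomes
\[
[\sH_3^*\delta_\E(\E)_{13}W_{23}\sH_3]=[(\E\tens1)\sH_3^*p_{13}W_{23}\sH_3]
=[(\E\tens1)\sH_3^*W_{23}\sH_3\,p]=(\E\tens S)p.\qedhere
\]
\end{proof}

\section{Takesaki-Takai duality and equivariant Morita equivalence}

In this chapter, $\G$ is regular and $A$ is a $\G$-C*-algebra. We write $\pi_L(a)$ for
$\delta_A(a)$ acting on $A\tens\sH$, and we put
\[
\pi_R:=(\id\tens R)\delta_A,\qquad q:=\pi_R(1)=q_{\beta_A\wh\alpha},\qquad
\E:=\mathcal{E}_{A,R}:=q(A\tens\sH).
\]
The projection $q$ commutes with $1\tens M$ and with $1\tens\wh M$.

\paragraph{The double crossed product.}
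We recall the definitions of \S 3.2 \cite{BC}. The crossed product is
$B:=A\rtimes\G=[\pi_L(A)(1\tens\wh S)]\subset\Lin(A\tens\sH)$, and its dual action is given by
$\delta_B(\pi_L(a)(1\tens x))=\pi_L(a)_{12}\,\wh\delta(x)_{23}$. The double crossed product is
\[
C:=B\rtimes\wh\G=[(\id\tens\lambda)\delta_B(B)(1\tens S)]\subset\M(B\tens\K)
\subset\Lin(A\tens\sH\tens\sH).
\]
For $a\in\M(A)$, $x\in\M(\wh S)$ and $y\in\M(S)$, consider the multipliers
\[
b(a,x):=\pi_L(a)_{12}\,\big((\id\tens\lambda)\wh\delta(x)\big)_{23},\qquad\theta(y):=b(1,1)y_3
\]
of $C$. Then $C=[b(a,x)\theta(y)\,;\,a\in A,\,x\in\wh S,\,y\in S]$. It is a $\G$-C*-algebra for
the bidual action
\begin{equation}\label{bidual}
\beta_C=\theta\circ\beta,\qquad
\delta_C(b(a,x)\theta(y))=(b(a,x)\tens1)(\theta\tens\id)\delta(y).
\end{equation}
The strong continuity of $\delta_C$ is read off from this formula and the identity
$[\delta(S)(1\tens S)]=\delta(1)(S\tens S)$, which holds for every $\G$ (\S 11.2 \cite{DC}).

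\begin{prop}\label{dual}
The module $\E$ is full, and there is a unique *-isomorphism $\phi:C\to\K(\E)$ such that
\[
\phi(b(a,x)\theta(y))=\pi_R(a)(1\tens\lambda(x)y),\quad\text{for all }a\in\M(A),\
x\in\M(\wh S),\ y\in\M(S).
\]
\end{prop}

\begin{proof}
By \ref{proj} 1, we have $[\E^*\E]=[A\sH_2^*q\sH_2A]=A$. By \ref{heis}, \ref{proj} 2, the relation
$\K=[R(S)\K]$ and the strong continuity of $\delta_A$, we have
\begin{equation}\label{cpt}
[\pi_R(A)(1\tens\lambda(\wh S)S)]=[\pi_R(A)(1\tens\K_{\wh\alpha})]=[\pi_R(A)(1\tens\K)q]
=q(A\tens\K)q=\K(\E).
\end{equation}
Let $X:=(1\tens U)V(1\tens U^*)\in\wh M'\tens M'$. The formula
$\delta_A^2(a)=V_{23}\delta_A(a)_{12}V_{23}^*$ gives
\[
(\pi_L\tens\id)\pi_R(a)=X_{23}\pi_L(a)_{12}X_{23}^*,\qquad a\in\M(A).
\]
In particular $(\pi_L\tens\id)(q)\leqslant X_{23}X_{23}^*$. So
$\Psi(d):=X_{23}^*(\pi_L\tens\id)(d)X_{23}$ defines a faithful *-homomorphism on
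$\Lin(\E)=q\M(A\tens\K)q$. The projection $X^*X=q_{\wh\alpha\wh\beta}$ commutes with $M\tens1$,
the operator $X$ commutes with $1\tens M$, and
$X^*(1\tens\lambda(x))X=(\id\tens\lambda)\wh\delta(x)$. Therefore
\[
\Psi(\pi_R(a)(1\tens\lambda(x)y))=\pi_L(a)_{12}\,X_{23}^*\lambda(x)_3X_{23}\,y_3
=b(a,x)\theta(y).
\]
By (\ref{cpt}), $\Psi$ maps $\K(\E)$ onto $C$, and we take for $\phi$ its inverse.
\end{proof}

\paragraph{The action on the bimodule.}

\begin{nbs}
Let $\delta_0$ be the *-homomorphism $a\tens k\mapsto\delta_A(a)_{13}k_2$ from
$A\tens\K(\sH\oplus\GC)$ to $\M(A\tens\K(\sH\oplus\GC)\tens S)$. The spaces $A\tens\K$,
$A\tens\sH$ and $A$ are corners of its domain. So $\delta_0$ is defined on them and on their
multipliers, respects products and adjoints, and equals $\delta_A$ on $A$. Like $\delta_A$, it
satisfies $(\delta_0\tens\id)\delta_0=(\id\tens\delta)\delta_0$ and
$[\delta_0(A\tens\sH)(A\tens S)]=\delta_0(1)(A\tens\sH\tens S)$. As in \S 7 \cite{Cr}, we regard
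$V$ as an element of $\Lin(\sH\tens S)$ and put
\[
\beta_\E(n^\op):=q(1\tens\beta(n^\op)),\qquad\delta_\E(\xi):=V_{23}\delta_0(\xi)
\qquad(n\in N,\ \xi\in\E).
\]
Note that $Q=q_{\beta_\E\alpha}=q_{12}V_{23}V_{23}^*$.
\end{nbs}

\begin{lem}\label{cov}
Let $a\in\M(A)$, $x\in\M(\wh S)$ and $y\in\M(S)$. Then
$\delta_0(\pi_R(a))=V_{23}^*\pi_R(a)_{12}V_{23}$ and
\begin{equation}\label{key}
V_{23}\,\delta_0\big(\pi_R(a)(1\tens\lambda(x)y)\big)
=\pi_R(a)_{12}\,\lambda(x)_2\,\delta(y)_{23}\,V_{23}.
\end{equation}
In particular, $\delta_0(q)=V_{23}^*q_{12}V_{23}$ and $V_{23}\delta_0(q)=q_{12}V_{23}$.
\end{lem}

\begin{proof}
Since $U^2\in\wh M$, we have $\Sigma W\Sigma=(U^*\tens1)V(U\tens1)$. The formula
$\delta_A^2(a)=W_{23}^*\delta_A(a)_{13}W_{23}$ then gives
\[
\delta_0(\pi_R(a))=U_2\Sigma_{23}\,\delta_A^2(a)\,\Sigma_{23}U_2^*
=V_{23}^*U_2\,\delta_A(a)_{12}\,U_2^*V_{23}=V_{23}^*\pi_R(a)_{12}V_{23}.
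\]
As $VV^*\in M\tens M$ and $R(S)\subset M'$, it follows that
$V_{23}\delta_0(\pi_R(a))=\pi_R(a)_{12}V_{23}$. Multiply on the right by $(\lambda(x)y)_2$. Since
$V$ commutes with $\lambda(x)\tens1$ and $V(y\tens1)=\delta(y)V$, we obtain (\ref{key}).
\end{proof}

\begin{thm}\label{main}
Let $\G$ be a regular measured quantum groupoid on a finite basis and $A$ a $\G$-C*-algebra. With
the action $(\beta_\E,\delta_\E)$ and the left action $\phi$, the module $\E=\mathcal{E}_{A,R}$ is
a $\G$-equivariant imprimitivity $(A\rtimes\G)\rtimes\wh\G$-$A$-bimodule. In particular,
$(A\rtimes\G)\rtimes\wh\G$ and $A$ are $\G$-equivariantly Morita equivalent.
\end{thm}

\begin{proof}
By \ref{dual}, $\E$ is an imprimitivity $C$-$A$-bimodule. Let $\xi,\eta\in\E$. Since
$\delta_0(\xi)=\delta_0(q)\delta_0(\xi)$, Lemma \ref{cov} gives
$\delta_\E(\xi)=q_{12}V_{23}\delta_0(\xi)\in\Lin(A\tens S,\E\tens S)$, as well as
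\begin{gather*}
\delta_\E(\xi)^*\delta_\E(\eta)=\delta_0(\xi)^*\delta_0(q)\delta_0(\eta)=\delta_A(\xi^*\eta),\\
[\delta_\E(\E)(A\tens S)]=V_{23}\delta_0(q)(A\tens\sH\tens S)=q_{12}V_{23}(A\tens\sH\tens S)
=Q(\E\tens S).
\end{gather*}
As $\delta_0(\xi a)=\delta_0(\xi)\delta_A(a)$, conditions (a) and (b) of \ref{defmod} hold.
Condition (c) follows from (\ref{key}) with $a=1$, $x=1$ and $y=\beta(n^\op)$.

The maps $\delta_0\tens\id$ and $\id\tens\delta$ are multiplicative on
$\M(A\tens\K(\sH\oplus\GC)\tens S)$. So the two extensions in (d) are
$F\mapsto V_{23}(\delta_0\tens\id)(F)$ and the restriction of $\id\tens\delta$. Hence
\[
(\delta_\E\tens\id)\delta_\E(\xi)=V_{23}V_{24}\,(\delta_0\tens\id)\delta_0(\xi)
=(\id\tens\delta)(V_{23})\,(\id\tens\delta)\delta_0(\xi)=(\id\tens\delta)\delta_\E(\xi).
\]

By (\ref{bidual}) and \ref{dual}, we have $\phi\circ\beta_C=\beta_\E$, and (\ref{key}) reads
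\[
V_{23}\delta_0(\phi(c))=(\phi\tens\id)(\delta_C(c))V_{23}
\]
for $c=b(a,x)\theta(y)\in C$, hence for all $c\in C$. Multiplying on the right by
$\delta_0(\xi)$ gives (\ref{equiv}). Finally, Lemma \ref{inherit} shows that (e) holds and that
the action is continuous.
\end{proof}

\end{document}
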